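\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem*{res}{Result}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{expl}{Example}[section]
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathrm D}
\def\d{\mathrm d}
\def\S{\mathbb S}
\def\i{\mathrm i}
\def\O{\mathcal O}
\def\B{\mathbf B}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\dd{\mathfrak d}
\def\jb#1{\langle #1\rangle}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Anisotropic thermo-elasticity in 3D]{Anisotropic thermo-elasticity in 3D\\ Global small solutions for cubic crystals}
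\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quasilinear equations of thermo-elasticity for a cubic crystal in three space dimensions have global smooth solutions for small localised data. The class of data contains all compactly supported Gevrey functions. No null condition is imposed, and the solutions decay in $L^q$ at the optimal rate $t^{-1+3/(2q)}$. We also obtain the sharp dispersive estimate for the linear system, degenerate directions included.
\end{abstract}

\maketitle

\section{The nonlinear problem under consideration}\label{sec:1}

Smooth elastic waves can form singularities however small they are initially \cite{John}. In a heat-conducting body part of their energy is dissipated, and one would like to know whether this prevents the break-down. This question is a main reason for studying $L^p$--$L^q$ estimates in thermo-elasticity, see \cite{JR}. For isotropic media in $\R^3$ global small solutions were constructed in \cite{Racke}, \cite{PR} and \cite{XZ}, in each case under restrictions on the quadratic terms. For anisotropic media the linear theory was developed by Reissig and Wirth in two dimensions \cite{RW}, \cite{W2} and by Wirth in higher dimensions \cite{W3}. Here we answer the nonlinear question for cubic crystals in $\R^3$.

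The displacement $u$ and the temperature difference $\theta$ satisfy
\begin{subequations}\label{eq:sys}
\begin{align}
 u_{tt}&=\dv\psi_F(\nabla u,\theta),\\
 -(1+\theta)\,\partial_t\psi_\theta(\nabla u,\theta)&=\dv\big(\mathcal K(\nabla u,\theta)\nabla\theta\big).
\end{align}
\end{subequations}
The free energy $\psi(F,\theta)$ and the conductivity matrix $\mathcal K(F,\theta)$ are smooth near the origin. Units are chosen such that the density, the reference temperature and the heat capacity $-\psi_{\theta\theta}(0)$ equal one. We write $U=(F,v,\theta)=(\nabla u,u_t,\theta)$ and prescribe $U(0,\cdot)=U_0=(\nabla u_0,u_1,\theta_0)$. The medium is cubic, that is,
\begin{description}
\item[(A1)] $\psi(OFO^T,\theta)=\psi(F,\theta)$ for all signed permutation matrices $O$, and $\mathcal K(0)=\kappa I$.
\end{description}
Then $\psi_{F\theta}(0)=-\gamma I$, and the linearisation of \eqref{eq:sys} is
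\begin{equation}\label{eq:lin}
 u_{tt}+A(\D)u+\gamma\nabla\theta=0,\qquad \theta_t-\kappa\Delta\theta+\gamma\dv u_t=0,
\end{equation}
where $A(\xi)=|\xi|^2A(\eta)$, $\eta=\xi/|\xi|$, and
\begin{equation}
 A(\eta)=\mu I+d\diag(\eta_1^2,\eta_2^2,\eta_3^2)+b\,\eta\otimes\eta .
\end{equation}
In Voigt's notation $\mu=c_{44}$, $b=c_{12}+c_{44}$ and $d=c_{11}-c_{12}-2c_{44}$. We assume that the medium is stable, coupled and not isotropic, and we quantify its smoothness:
\begin{description}
\item[(A2)] $\kappa>0$ and $A(\eta)$ is positive for all $\eta\in\S^2$;
\item[(A3)] $\gamma\ne0$ and $d\ne0$;
\item[(A4)] for some $M$ and all $N$ the derivatives of order $N$ of $\psi$ and $\mathcal K$ are bounded by $e^{M(N+1)^3}$ on a fixed neighbourhood of the origin.
\end{description}
Functions of any Gevrey class satisfy (A4).

\begin{expl}
Let $\psi$ be an analytic function of $\theta$ and of the strain $\frac12(F+F^T+F^TF)$ for a crystal of class $m\bar3m$, $\bar43m$ or $432$, and let $\mathcal K$ be analytic with the same symmetry. Then (A1) and (A4) hold. Copper, silicon and rock salt belong to these classes. Conditions (A2) and (A3) concern only the linearisation, so the six elastic constants of third order are arbitrary.
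\end{expl}

Three features of the problem determine our approach.
\begin{itemize}
\item System \eqref{eq:lin} has undamped plane waves. Their directions, called \emph{hyperbolic} in \cite{RW}, fill the nine \emph{mirror planes} $\xi_l=0$, $\xi_j=\pm\xi_l$, see \cite{W3}. They limit the uniform decay to $t^{-1}$, which is not integrable.
\item The matrix $A(\eta)$ has double eigenvalues on the co-ordinate axes and on the four \emph{diagonals} $\xi_1^2=\xi_2^2=\xi_3^2$. The latter give conic points of the Fresnel surface.
\item There is no rotational invariance. Apart from translations, only the scaling field $S=t\partial_t+x\cdot\nabla$ is available.
\end{itemize}

In Section~\ref{sec:2} we describe the space-time frequencies at which the symbol is almost singular, and we estimate the intersections of this set with its translates. These estimates single out collinear interactions. The symmetry of the crystal cancels such interactions, except along the diagonals. In Section~\ref{sec:3} we derive decay from pointwise bounds on Fourier transforms, which are allowed to be mildly singular on the diagonals. Section~\ref{sec:4} shows that the nonlinear flow preserves these bounds.

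The main statement is proved in Theorem~\ref{thm:main}.
\begin{res}
Assume (A1) to (A4). If
\begin{equation}\label{eq:data}
 \|\jb x^3\nabla^NU_0\|_2\le\varepsilon e^{MN^3},\qquad N=0,1,2,\dots,
\end{equation}
with sufficiently small $\varepsilon$, then \eqref{eq:sys} has a global smooth solution, and
\[
 \|\nabla^NU(t,\cdot)\|_q\le C_N\,\varepsilon\,(1+t)^{-1+\frac3{2q}},\qquad 2\le q\le\infty .
\]
\end{res}
This rate is optimal for each $q$. For the linear system Theorem~\ref{thm:lin} gives the following.
\begin{res}
Under (A2) and (A3) the solutions to \eqref{eq:lin} satisfy
\[
 \|U(t,\cdot)\|_q\lesssim(1+t)^{-(\frac1p-\frac1q)}\|\jb\D^sU_0\|_p
\]
for $1\le p\le2$, $1/p+1/q=1$ and $s>3(1/p-1/q)$.
\end{res}

Three-dimensional cubic media were raised as a problem in the last concluding remark of \cite{RW}. Their treatment in \cite{W3} requires non-degeneracy conditions. Near the degenerate directions it builds on estimates of Liess for the purely elastic system, for which the rate obtained in \cite{L09} is $t^{-1/2-\delta}$ with some $\delta>0$. To our knowledge, earlier global existence theorems for crystals with conic points need nonlinearities of higher than quadratic order, as in \cite{L89}.

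We use several known ideas. Klainerman and Wang \cite{KW} obtain the rate $t^{-1}$ for wave equations from the scaling field, $L^\infty$ bounds on Fourier transforms and a measure estimate. They apply it to semilinear anisotropic systems with nonlinearities of third order. The field $S$ is commuted with the isotropic thermo-elastic system in \cite{XZ}. Pointwise bounds for convolutions of measures on light cones appear in \cite{FK}, and are combined with Fourier--Lebesgue norms in \cite{Gr}. The effect of crystal symmetry on the interaction of plane shear waves is known in nonlinear acoustics, see \cite{DN}. It takes over the r\^ole which the null condition has in \cite{Ag}, \cite{Si}.

\section{General treatment of the cubic system}\label{sec:2}

We denote the Fourier transform in $x$ by $\hat{\ }$ and that in $(t,x)$ by $\tilde{\ }$, with dual variable $\zeta=(\tau,\xi)$.

System \eqref{eq:sys} does not change if we add to $\psi$ an affine function or a multiple of the null Lagrangian $\trace F^2-(\trace F)^2$. Hence we may assume that $\psi$ vanishes to second order at the origin and that
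\[
 \psi_{FF}(0)(F,F)=\mu|F|^2+d\sum_lF_{ll}^2+b(\trace F)^2+\lambda\big(\trace F^2-(\trace F)^2\big)
\]
with $\lambda$ at our disposal. This form is positive if $\max(-\mu,-\mu-d)<\lambda<\min(\mu,(\mu+d+3b)/2)$. Such a $\lambda$ exists, since $\mu$, $\mu+d/2$, $\mu+d+b$ and $\mu+d/3+b$ occur as eigenvalues of $A(\eta)$ (cf.\ \cite{HM}). We fix it and give $\C^{13}$ the Hermitian form $\psi_{FF}(0)(F,\bar F)+|v|^2+|\theta|^2$.

To obtain a nonlinearity in divergence form we replace $\theta$ by
\[
 \vartheta=\tfrac12|v|^2+\psi-(1+\theta)\psi_\theta-\gamma\trace F=\theta+\O(|U|^2).
\]
The map $U\mapsto V=(F,v,\vartheta)$ is a diffeomorphism near the origin, and \eqref{eq:sys} becomes
\begin{equation}\label{eq:V}
 F_t=\nabla v,\quad v_t=\dv(\psi_{FF}(0)F-\gamma\vartheta I+G'),\quad \vartheta_t=\kappa\Delta\vartheta-\gamma\dv v+\dv G'',
\end{equation}
where
\begin{equation}\label{eq:G}
 G'=\psi_F-\psi_{FF}(0)F+\gamma\vartheta I,\qquad G''=\psi_F^Tv+\mathcal K\nabla\theta-\kappa\nabla\vartheta .
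\end{equation}
Thus $G=(0,G',G'')$ has the form $G_1(V)(V,V)+G_2(V)(V,\nabla V)$ with bilinear maps $G_j(V)$. These satisfy (A4) with a larger $M$, because Fa\`a di Bruno's formula shows that such bounds are preserved by products, compositions and inversion.

Since $F$ is a gradient, $\hat V(t,\xi)$ lies in the space $E_\eta\subset\C^{13}$ of vectors $(p\otimes\eta,v,\vartheta)$, which we write as $(p,v,\vartheta)$. On this space the linear part of \eqref{eq:V} is $\partial_t\hat V=\i B(\xi)\hat V$, where $B=B_1+B_2$ and
\[
 B_1(p,v,\vartheta)=|\xi|\big(v,\;A(\eta)p-\gamma\vartheta\eta,\;-\gamma\eta\cdot v\big),\qquad B_2(p,v,\vartheta)=\i\kappa|\xi|^2(0,0,\vartheta).
\]
The operator $B_1$ is self-adjoint. Applying $S+1$ to \eqref{eq:V} we find for $Y=(V,SV)$
\begin{equation}\label{eq:Y}
 \partial_t\hat Y=\i\B(\xi)\hat Y+\hat f,\qquad \B=\begin{pmatrix}B&0\\-B_2&B\end{pmatrix},\qquad f=(\dv G,\dv SG).
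\end{equation}
The doubled system is again dissipative. Indeed, if the two halves of $X\in E_\eta^2$ have last components $\vartheta_0$ and $\vartheta_1$, then
\begin{equation}\label{eq:diss}
 \Im\jb{\B X,X}\ge\tfrac\kappa2|\xi|^2(|\vartheta_0|^2+|\vartheta_1|^2).
\end{equation}
In particular $\|e^{\i t\B}\|\le1$ for $t\ge0$.

\begin{df}
The \emph{defect} $\dd(\zeta)$ of $\zeta\in\R^4$ is the least singular value of $\tau-\B(\xi)$ on $E_\eta^2$. We denote by $r(\xi)$ the minimum of $|\eta\times e|$ over the unit vectors $e$ on the diagonals.
\end{df}

\subsection{Frequencies of small defect}

\begin{prop}\label{prop:pol}
Let $\nu>0$, $k=|\xi|$ and $h=\nu^{1/2}\jb k/k$.
\begin{enumerate}
\item The set $\{\tau:\dd(\tau,\xi)\le\nu\}$ has measure $\lesssim\nu$, and $|\tau|\lesssim k+\nu$ on it.
\item Let $\dd(\zeta)\le\nu$ and $h\le h_0$, where $h_0$ is a small constant. Then $|\tau|\sim k$. If $|X|\le1$ and $|(\tau-\B)X|\le\nu$ or $|(\tau-\B^*)X|\le\nu$, then each half $(p,v,\vartheta)$ of $X$ satisfies $\vartheta=\O(h)$, $v=\tau p/k+\O(h^2)$ and
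\begin{equation}\label{eq:pol}
 \eta\cdot p=\O(h),\qquad(\eta_l^2-s)p_l=z\eta_l+\O(h^2),\quad l=1,2,3,
\end{equation}
with $s=(\tau^2/k^2-\mu)/d$ and some $z=\O(h)$.
\end{enumerate}
\end{prop}
\begin{proof}
Plancherel's theorem for $e^{-\nu t}e^{\i t\B}$, $t>0$, gives $\int\|(\tau-\i\nu-\B)^{-1}\|^2\d\tau\lesssim1/\nu$. The integrand is at least $(2\nu)^{-2}$ where $\dd\le\nu$, which bounds the measure.

For $X$ as in (2), inequality \eqref{eq:diss} gives $k|\vartheta|\lesssim\nu^{1/2}$ for both halves, whatever the size of $h$. If $|X|=1$, it follows that $\tau=\jb{\B X,X}+\O(\nu)=\O(k+\nu)$.

Now let $h\le h_0$. Since $\nu/k\le h^2$ and $\nu^{1/2}\le h$, we have $|\tau|\lesssim k$ and
\[
 \tfrac\tau kp-v=\O(h^2),\qquad\tfrac\tau kv-A(\eta)p+\gamma\vartheta\eta=\O(h^2),\qquad\gamma\eta\cdot v=\O(h).
\]
Hence $(A(\eta)-\tau^2/k^2)p=\gamma\vartheta\eta+\O(h^2)$. For a unit vector $X$ one half has $|p|\gtrsim1$, so (A2) implies $|\tau|\gtrsim k$. Now \eqref{eq:pol} follows with $z=(\gamma\vartheta-b\,\eta\cdot p)/d$.
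\end{proof}

By a \emph{frame} we mean an orthonormal basis $(e,e',n)$ in which $n$ is normal to a mirror plane. It defines cylindrical co-ordinates $y\in\R^2$, $|\phi|\le\pi$, and a Euclidean norm $\Omega$ on $\R^2$ by
\[
 \xi=y_1e+y_2e_\phi,\qquad e_\phi=e'\cos\phi+n\sin\phi,\qquad\Omega(y)^2=n\cdot A(y_1e+y_2e')n .
\]
We allow both signs of $y_2$. Thus $\Omega$ is the frequency of the shear wave polarised along $n$, extended off the plane by rotation around $e$. The next statement shows that these surfaces of revolution describe all frequencies of small defect, even at the conic points.

\begin{prop}\label{prop:model}
There is a finite family of frames with the following property. If $\dd(\zeta)\le\nu$ and $h\le h_0$, then in one of them
\begin{equation}\label{eq:model}
 |y_2|\sim r(\xi)k,\qquad|y_2\phi|\lesssim hk,\qquad\big||\tau|-\Omega(y)\big|\lesssim h^2k .
\end{equation}
If $r(\xi)$ is sufficiently small, then $e$ lies on a diagonal, and $|\partial_{y_2}\Omega|\sim1$ on the cone $|y_2|\le c|y_1|$.
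\end{prop}
\begin{proof}
By Proposition~\ref{prop:pol} there is a solution of \eqref{eq:pol} with $|p|=1$. By symmetry we assume $\eta_l\ge0$ and $|p_1|\ge1/2$. Then $|\eta_1^2-s|\lesssim h\eta_1+h^2$. Let $C_1$ be a large constant; we decrease $h_0$ as necessary.

\medskip\noindent{\it Step 1. Co-ordinate planes.}
If $\eta_1\le C_1h$, then $s=\O(h^2)$. For $n=(1,0,0)$ and $\eta^0=\eta-(\eta\cdot n)n$ this gives
\begin{equation}\label{eq:reg}
 \eta\cdot n=\O(h),\qquad\tau^2/k^2=n\cdot A(\eta^0)n+\O(h^2),\qquad r(\eta)\gtrsim1 .
\end{equation}
We order a fixed orthonormal basis $e,e'$ of $n^\perp$ such that $|\eta\cdot e'|\ge1/2$. Then $\xi$ has co-ordinates with $\phi=\O(h)$ and $y_2=\xi\cdot e'+\O(h^2k)$. Thus \eqref{eq:reg} implies \eqref{eq:model}.

\medskip\noindent{\it Step 2. The other planes, away from the diagonals.}
From now on $\eta_1>C_1h$, so that $\sqrt s=\eta_1+\O(h)$. Since $\eta\cdot p=\O(h)$, we may assume $\eta_2|p_2|\ge\eta_1/5$. The equation for $l=2$ gives $|\eta_2^2-s|\lesssim h\eta_2^2/\eta_1$. Hence $\eta_2\sim\sqrt s$, and the numbers $\delta_l=\eta_l-\sqrt s$ satisfy $\delta_1,\delta_2=\O(h)$.

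Suppose $|\delta_3|\ge\sqrt s/2$. Then $r(\eta)\gtrsim1$ and $|\eta_3^2-s|\gtrsim\eta_3^2+s$. It follows that $\eta_3p_3=\O(h)$, and therefore $p_1+p_2=\O(h/\sqrt s)$. Subtracting the equations for $l=1,2$ we obtain $(\eta_1^2+\eta_2^2-2s)p_1=\O(h^2)$. This gives \eqref{eq:reg} for $n=(1,-1,0)/\sqrt2$.

\medskip\noindent{\it Step 3. Near a diagonal.}
If $|\delta_3|<\sqrt s/2$, then $\eta_l\sim\sqrt s\sim1$ for all $l$. The numbers $q_l=p_l(\eta_l+\sqrt s)/\eta_l$ satisfy $\delta_lq_l=z+\O(h^2)$. From $\eta_lp_l=q_l(\sqrt s/2+\O(|\delta_l|))$ we get $q_1+q_2+q_3=\O(h)$. Consequently
\[
 q_1(\delta_1\delta_2+\delta_1\delta_3+\delta_2\delta_3)=(\delta_2+\delta_3)z-\delta_2\delta_3(q_2+q_3)+\O(h^2|\delta|)=\O(h^2|\delta|).
\]
We take $e=(1,1,1)/\sqrt3$, $e'=(1,1,-2)/\sqrt6$ and $n$ as in Step 2. The bracket on the left equals $(\delta\cdot e)^2-\frac12|\eta\times e|^2$, while $|\delta|^2=(\delta\cdot e)^2+|\eta\times e|^2$. Hence $|\delta\cdot e|=|\eta\times e|/\sqrt2+\O(h^2)$. With $y_1=\eta\cdot e$ and a suitable sign of $y_2=\pm|\eta\times e|$ this reads
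\[
 \sqrt s=y_1/\sqrt3+y_2/\sqrt6+\O(h^2).
\]
The main term is the common value of the first two components of $\eta^0=y_1e+y_2e'$. As $\eta^0\cdot e=\eta\cdot e$, we conclude that $|y_2\phi|\sim|\eta-\eta^0|\lesssim h$. Finally
\[
 \Omega(y)^2=\mu|y|^2+d\,(y_1/\sqrt3+y_2/\sqrt6)^2 .
\]
This proves \eqref{eq:model} by homogeneity. Since $d\ne0$, it also proves the last assertion.
\end{proof}

The following cancellation is the only point at which we use the symmetry of the nonlinear terms.

\begin{prop}\label{prop:null}
There is $c_*>0$ such that the following holds. Let $\eta\in\S^2$, and let $p^1,p^2,p^3\in\C^3$ and $s_1,s_2,s_3\in\R$ be bounded by a fixed constant. If $|\eta\cdot p^j|+|(\diag(\eta_l^2)-s_j)p^j|\le\delta$ for all $j$, then
\[
 |\psi_{FFF}(0)(p^1\otimes\eta,p^2\otimes\eta,p^3\otimes\eta)|\lesssim\delta^{c_*}/r(\eta).
\]
\end{prop}
\begin{proof}
Let first $\delta=0$ and $r(\eta)\ne0$. We claim that a signed permutation $O$ satisfies $O\eta=\eta$ and $Op^j=-p^j$ for all $j$. Up to symmetry there are three cases.
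\begin{itemize}
\item The $\eta_l^2$ are distinct. Then all $p^j$ vanish, or one $\eta_l$ vanishes and all $p^j$ are normal to the plane $\xi_l=0$. In the latter case we reflect in this plane.
\item $\eta=(0,0,1)$. We take $O=\diag(-1,-1,1)$.
\item $\eta_1=\eta_2\ne0$ and $\eta_3^2\ne\eta_1^2$. Then each $p^j$ is a multiple of $(1,-1,0)$ or, only if $\eta_3=0$, of $(0,0,1)$. We exchange the first two co-ordinates, and also reverse the third one if $\eta_3=0$.
\end{itemize}
By (A1) the trilinear form equals its negative, so it vanishes.

\L ojasiewicz's inequality \cite[Corollary 2.6.7]{BCR} states that $|g_1|\lesssim|g_2|^{c_*}$ for some $c_*>0$ if $g_1,g_2$ are continuous semi-algebraic functions on a compact semi-algebraic set and $g_1$ vanishes at the zeros of $g_2$. We take for $g_1$ the modulus of the form multiplied by $r(\eta)$, and for $g_2$ the least admissible $\delta$.
\end{proof}

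\subsection{Sections by hyperplanes}
For $k>0$, $0<\rho\le1$ and $0<\nu\le\nu_0=h_0^2/4$ we put
\[
 \Sigma(k,\rho,\nu)=\{\zeta:\ k\le|\xi|<2k,\ \rho\le r(\xi)<2\rho,\ \dd(\zeta)\le\nu\},\qquad h=\nu^{1/2}\jb k/k .
\]
If $h>h_0$, then $k\lesssim\nu^{1/2}$. If $h\le h_0$, then by Proposition~\ref{prop:model} the union of the dilates $\lambda k^{-1}\Sigma$, $1\le\lambda\le2$, is covered by a bounded number of \emph{sheets}
\begin{equation}\label{eq:sheet}
 \mathcal S=\{\xi\in\mathcal U,\ |\tau\mp\Omega|\lesssim h^2\},\qquad\mathcal U=\{|y|\sim1,\ \pm y_2\sim\rho,\ |\phi|\le\min(\pi,Ch/\rho)\}.
\end{equation}
The two signs are independent. They play no r\^ole, and we take the upper ones. On $\mathcal U$ we regard $\Omega$ as a function of $\xi$. Note that $|\mathcal U|\lesssim\rho\min(h,\rho)$ and that $|\xi\cdot n|\lesssim h$ on $\mathcal U$.

Let $\alpha$ be the polar angle of $y$ for the Euclidean norm $\Omega$. Then $\d\xi\sim\rho\,\d\Omega\,\d\alpha\,\d\phi$ on $\mathcal U$. Every linear form in $y$ is a multiple of some $\Omega\cos(\alpha-\alpha_0)$, and $y'\cdot\nabla\Omega(y)=\Omega(y')\cos(\alpha-\alpha')$ if $y'$ has angle $\alpha'$. We shall use the elementary bounds
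\begin{subequations}
\begin{align}
 |\{|\alpha|\le\pi:|a_0-a_1\cos\alpha|\le g\}|&\lesssim g\,|a_1|^{-1/2}\big(g+\min_\pm|a_0\pm a_1|\big)^{-1/2},\label{eq:E1}\\
 |\{|\alpha|\le\pi:|a_0-a_1\cos\alpha|\le g\}|&\lesssim g^{1/2}(|a_0|+|a_1|)^{-1/2}.\label{eq:E2}
\end{align}
\end{subequations}

\begin{prop}\label{prop:sec}
The set $\Sigma=\Sigma(k,\rho,\nu)$ has measure $\lesssim k^2\jb k\rho\,\nu^{3/2}$. For $t>0$ and $x\in\R^3$
\begin{equation}\label{eq:sec}
 \int_\Sigma\frac{\d\zeta}{\jb{t\tau+x\cdot\xi}}\lesssim k\jb k^2\rho^{1/8}\,\frac\nu t\,\log(2+t\nu).
\end{equation}
\end{prop}
\begin{proof}
The projection of $\Sigma$ to the $\xi$-space has measure $\lesssim k^3\rho\min(h,\rho)$. Proposition~\ref{prop:pol}(1) gives the first claim, and it bounds the integral over $\tau$ in \eqref{eq:sec} by $Ct^{-1}\log(2+t\nu)$. This settles the case $h>h_0$. For $h\le h_0$ we show that
\begin{equation}\label{eq:sub}
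 |\{\xi\in\mathcal U:|\Omega-z\cdot\xi|\le g\}|\lesssim\min(hg^{1/2},g\rho^{1/4})\le h^{1/2}g^{3/4}\rho^{1/8}
\end{equation}
for all $z\in\R^3$ and $g\ge h^2$.

The bound $hg^{1/2}$ follows from \eqref{eq:E2} for fixed $\Omega$ and $\phi$. It implies the second bound unless $\rho$ is small, so we may assume $|\partial_{y_2}\Omega|\sim1$. If $z'=|z\times e|$ is small, the $y_2$-derivative of $\Omega-z\cdot\xi$ is bounded away from zero, and the measure is $\lesssim\rho g$. If $z'\gtrsim1$, we write
\[
 \Omega-z\cdot\xi=a_0-a_1\cos(\phi-\phi_0),\qquad a_0=\Omega-y_1z\cdot e,\quad a_1=y_2z'.
\]
On the set in \eqref{eq:sub} we have
\[
 g':=g+\min_\pm|a_0\pm a_1|\sim g+z'\rho\sin^2(\phi-\phi_0).
\]
Since $|\phi|\lesssim h/\rho$ and $g\ge h^2$, the function $g'$ takes only $\O(\log(2+z'/\rho))$ dyadic sizes there. For each size, \eqref{eq:E2} confines $y$ to a set of measure $\lesssim(g')^{1/2}$. For fixed $y$, \eqref{eq:E1} confines $\phi$ to a set of measure $\lesssim g(z'\rho g')^{-1/2}$. The total measure is $\lesssim g(\rho/z')^{1/2}\log(2+z'/\rho)\lesssim g\rho^{1/4}$, which proves \eqref{eq:sub}.

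We now take $z=-x/t$. The points with $|\Omega-z\cdot\xi|\le Ch^2k$ contribute $\lesssim k^3h^2\rho^{1/8}t^{-1}\log(2+t\nu)$ to the integral. Where $|\Omega-z\cdot\xi|\sim gk$ with $g\ge Ch^2$, the integral over $\tau$ is $\lesssim h^2/(tg)$. By \eqref{eq:sub} the sum over dyadic $g$ is $\lesssim k^3h^2\rho^{1/8}t^{-1}$. As $k^3h^2=k\jb k^2\nu$, we obtain \eqref{eq:sec}.
\end{proof}

\subsection{Intersections with translates}
The next estimate controls all quadratic interactions. An average over dilations separates the two factors, so that we never have to compare two different sheets.

\begin{prop}\label{prop:int}
Let $\Sigma_j\subset\Sigma(k_j,\rho_j,\nu_j)$, $j=1,2$, be measurable, and let $\zeta=(\tau,\xi)$, $\eta=\xi/|\xi|$. Then
\begin{equation}\label{eq:int}
 |\xi|\,|\Sigma_1\cap(\zeta-\Sigma_2)|\lesssim\prod_{j=1,2}\nu_j|\log\nu_j|^2\,k_j^{1/2}\jb{k_j}^2\,\Gamma_j ,
\end{equation}
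where for each $j$ we may choose any of the following:
\begin{enumerate}
\item[(a)] $\Gamma_j=\min(1,\rho_j/h_j)$;
\item[(b)] $\Gamma_j=(\rho_j^2/r(\xi))^{1/4}$, provided that $|\tau|\sim|\xi|$;
\item[(c)] $\Gamma_j=(h_j/(\rho_j\delta))^{1/4}$, provided that $|\tau|\sim|\xi|$ and that $|\xi'\times\eta|\ge\delta|\xi'|$ for $(\tau',\xi')\in\Sigma_j$, with $0<\delta\le1$.
\end{enumerate}
\end{prop}
\begin{proof}
{\it Step 1. Separation of the factors.}
For a Borel set $Z\subset\R^4$ let $l(Z)$ be the supremum of the one-dimensional measures of its intersections with lines parallel to $\zeta$. Let $[Z]$ be the infimum of $\sum_i(|Z_i|\,l(Z_i))^{1/2}$ over all finite Borel coverings of $Z$. By Fubini's theorem
\[
 |\zeta|\int_\R|Z\cap(\lambda\zeta-Z')|\,\d\lambda\le\min\big(|Z|\,l(Z'),\,|Z'|\,l(Z)\big).
\]
Taking the geometric mean and summing over coverings, we bound the left side by $[Z][Z']$.

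We may enlarge $\Sigma_j$ to the semi-algebraic set defined by the hypotheses. Let $\Sigma_j^*$ be the union of the sets $\lambda\Sigma_j$, $1\le\lambda\le2$. For such $\lambda$ the set $\Sigma_1^*\cap(\lambda\zeta-\Sigma_2^*)$ contains the $\lambda$-fold dilate of $\Sigma_1\cap(\zeta-\Sigma_2)$. Hence the left side of \eqref{eq:int} is at most $[\Sigma_1^*][\Sigma_2^*]$.

We drop the index $j$. If $h>h_0$, then $|\Sigma^*|\lesssim\nu^{1/2}k^3\rho^2$ and $l(\Sigma^*)\lesssim\nu^{1/2}$. Thus $[\Sigma^*]\lesssim\nu k^{1/2}\rho/h$, which implies all three bounds. Let $h\le h_0$. Since $[kZ]=k^{5/2}[Z]$, it remains to show that
\begin{equation}\label{eq:goal}
 [\mathcal S]\lesssim h^2|\log h|^2\,\Gamma
\end{equation}
for a sheet \eqref{eq:sheet}. In case (c) we restrict $\mathcal U$ by the angular condition. Only the direction of $\zeta$ matters, and we normalise $|\zeta|=1$.

\medskip\noindent{\it Step 2. Transversality.}
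Let $(y,\phi)$ be the co-ordinates of $\xi'\in\mathcal U$. The derivative of $\tau'-\Omega(\xi')$ in direction $\zeta$ is
\[
 \Psi=\tau-\xi_\phi\cdot\nabla\Omega(y),\qquad\xi_\phi=(\xi\cdot e,\xi\cdot e_\phi).
\]
On each line the function $\tau'-\Omega(\xi')$ is semi-algebraic of bounded complexity, so it has a bounded number of monotonicity intervals. Hence the part of $\mathcal S$ where $|\Psi|\sim g$ has $l\lesssim h^2/g$. With $g=h^2$ this is also true for the part where $|\Psi|\le h^2$. The measure of each part is $\lesssim h^2W(g)$, where $W(g)=|\{\xi'\in\mathcal U:|\Psi|\le g\}|$. Therefore
\begin{equation}\label{eq:W}
 [\mathcal S]\lesssim h^2|\log h|\sup_{h^2\le g\lesssim1}(W(g)/g)^{1/2}.
\end{equation}
If $|\tau|+|\xi_\phi|\gtrsim1$ on $\mathcal U$, then \eqref{eq:E2} gives
\begin{equation}\label{eq:W1}
 W(g)\lesssim hg^{1/2}\le g .
\end{equation}

\medskip\noindent{\it Step 3. Case (a).}
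If $\rho\le Ch$, we use $|\mathcal S|\lesssim h^2\rho^2$ and $l(\mathcal S)\lesssim1$. If $|\xi\cdot n|\ge1/2$, we use $|\mathcal S|\lesssim h^3$ and $l(\mathcal S)\lesssim h$. In the remaining case $\phi$ is small on $\mathcal U$, so $|\tau|+|\xi_\phi|\gtrsim1$, and \eqref{eq:W}, \eqref{eq:W1} apply.

\medskip\noindent{\it Step 4. Case (b).}
By (a) we may assume that $\rho$ is small. Then $e$ lies on a diagonal, and $\Psi=a_0-a_1\cos(\phi-\phi_0)$ with
\[
 a_0=\tau-(\xi\cdot e)\,\partial_{y_1}\Omega,\qquad a_1=|\xi\times e|\,\partial_{y_2}\Omega,\qquad|a_1|\gtrsim r(\xi).
\]
Both $a_0\pm a_1$ have the form $\tau-c_\pm\cos(\alpha-\alpha_\pm)$. We apply \eqref{eq:E1} in $\phi$ and then \eqref{eq:E2} in $\alpha$ and get
\[
 W(g)\lesssim\frac{\rho g}{r(\xi)^{1/2}}\sum_\pm\int\frac{\d\alpha}{(g+|a_0\pm a_1|)^{1/2}}\lesssim\frac{\rho g}{r(\xi)^{1/2}}\,|\log h| .
\]
Now \eqref{eq:W} gives \eqref{eq:goal}.

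\medskip\noindent{\it Step 5. Case (c).}
By (a) we may assume $h/\rho\le c\delta$ with a small constant $c$. If $|\xi\cdot n|\ge c\delta$, the parts from Step 2 also have $l\lesssim h/\delta$. By \eqref{eq:W1} the product of their measure with $l$ is
\[
 \lesssim h^3g^{1/2}(h/\delta)^{1/2}(h^2/g)^{1/2}=h^4(h/\delta)^{1/2}.
\]
If $|\xi\cdot n|<c\delta$, then $\xi$ has distance $\O(c\delta)$ from the plane spanned by $e$ and $e_\phi$, which contains $\xi'$. The angular condition gives $|\partial_\alpha\Psi|\sim|\det(y,\xi_\phi)|\gtrsim\delta$, and so $W(g)\lesssim hg/\delta$. In both cases \eqref{eq:goal} follows.
\end{proof}

\section{Decay estimates for the linear system}\label{sec:3}

Let $P_K$, $K=1,2,4,\dots$, be the Littlewood--Paley projections to $\jb\xi\sim K$. For $T\ge1$ we put
\[
 R_T=(\tau-\i/T-\B)^{-1},\qquad w=(\dd+1/T)^{-1},\qquad L=\log(2+T).
\]
Then $\|R_T\|\le\min(T,3w)$. Proposition~\ref{prop:pol}(1) gives $\int w^2\d\tau\lesssim T$ and $\int_{\dd\ge\nu}w^j\d\tau\lesssim\nu^{1-j}$ for $j\ge2$.

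For $\varphi\in C_0^\infty(0,\infty)$ we consider $H_T(\zeta)=\int e^{-\i t\tau}\varphi(t/T)e^{\i t\B}\d t$. We write the integrand as $e^{t/T}\varphi(t/T)e^{-\i t(\tau-\i/T-\B)}$ and integrate by parts. This gives
\begin{equation}\label{eq:H}
 H_T=\O(T^{1-j})R_T^j,\qquad j=0,1,2,\dots,
\end{equation}
where the first factor commutes with $R_T$.

The scaling field enters through the identity
\begin{equation}\label{eq:ray}
 V(t,x)=\int_{1/2}^1\big(2V+(2-\lambda^{-1})SV\big)(\lambda t,\lambda x)\,\d\lambda .
\end{equation}
We combine it with the following consequence of Fourier inversion. If $\chi$ is supported in $[1/2,1]$ and has bounded variation, then
\begin{equation}\label{eq:ray2}
 \Big|\int\chi(\lambda)g(\lambda t,\lambda x)\,\d\lambda\Big|\lesssim\int\frac{|\tilde g(\zeta)|}{\jb{t\tau+x\cdot\xi}}\,\d\zeta .
\end{equation}

\subsection{Free solutions}

\begin{thm}\label{thm:lin}
Assume (A2) and (A3). Then the solutions to \eqref{eq:lin} satisfy
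\[
 \|U(t,\cdot)\|_q\lesssim(1+t)^{-(\frac1p-\frac1q)}\|\jb\D^sU_0\|_p
\]
for $1\le p\le2$, $1/p+1/q=1$ and $s>3(1/p-1/q)$.
\end{thm}
\begin{proof}
Let $\Pi_\eta$ be the orthogonal projection onto $E_\eta$, and let $V$ be a column of the kernel of $P_Ke^{\i tB}\Pi_\eta$. Then $Y=(V,SV)$ solves \eqref{eq:Y} with $f=0$. Since $\Pi_\eta$ is homogeneous, $\hat Y(0,\cdot)$ is bounded and supported in $\jb\xi\sim K$.

For $t\ge1/\nu_0$ we take $T=t$ and $\varphi=1$ on $[1/2,1]$. By \eqref{eq:H}--\eqref{eq:ray2} and Proposition~\ref{prop:sec}, summed over dyadic $k$ and $\rho$,
\[
 |V(t,x)|\lesssim\frac1t\int_{\jb\xi\sim K}\frac{w^2\,\d\zeta}{\jb{t\tau+x\cdot\xi}}\lesssim\frac{K^3}t\Big(1+\sum_{\nu\gtrsim1/t}\frac{\log(2+t\nu)}{t\nu}\Big)\lesssim\frac{K^3}t .
\]
Here $\nu$ is dyadic, and the term $1$ accounts for $\dd\gtrsim\nu_0$. For smaller $t$ we have $|V|\lesssim K^3$. Interpolation with the $L^2$ bound and summation over $K$ finish the proof.
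\end{proof}

The next statement shows that the rate for $q=\infty$ cannot be improved. It will also give the optimality of the nonlinear estimates.

\begin{prop}\label{prop:sharp}
Let $U_0\in L^1\cap L^2$, and suppose that the third component of $\hat u_1$ does not vanish identically on the plane $\xi_3=0$. Then the solution to \eqref{eq:lin} satisfies $\|U(t,\cdot)\|_q\gtrsim t^{-1+3/(2q)}$ for large $t$ and $2\le q\le\infty$.
\end{prop}
\begin{proof}
For $\xi=(\xi',0)$ and $n=(0,0,1)$ the vector $(n,\pm\sqrt\mu\,n,0)$ is an eigenvector of $B$ and of $B^*$ with eigenvalue $\pm\sqrt\mu|\xi'|$. We choose a sign and a point $\xi^0$ of this plane with $\xi^0_1\xi^0_2\ne0$ at which it is not orthogonal to $\hat U_0$.

The eigenvalue is semi-simple at $\xi^0$, because $e^{\i tB}$ is bounded. Its eigenvectors satisfy $\vartheta=0$, $\eta\cdot p=0$ and $\eta_l^2p_l=0$, so it is simple. It therefore extends to a smooth eigenvalue $\lambda(\xi)$ of $B$, with a smooth eigenvector $X(\xi)$ of $B^*$ for $\bar\lambda$. By symmetry $\lambda$ is even in $\xi_3$, so $\lambda(\xi)=\pm\sqrt\mu|\xi'|+\O(\xi_3^2)$.

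We test $U(t,\cdot)$ with the function $g$ given by
\[
 \hat g=\varphi_1(\xi')\,\varphi_2(\sqrt t\,\xi_3)\,e^{\pm\i t\sqrt\mu|\xi'|}X(\xi).
\]
Here $\varphi_1,\varphi_2\ge0$ are bump functions with small supports around $(\xi_1^0,\xi_2^0)$ and $0$. Then $|\int\jb{U(t,x),g(x)}\d x|\gtrsim t^{-1/2}$. The kernel of $\varphi_1e^{\i t|\xi'|}$ has norm $\O(t^{1/2})$ in $L^1(\R^2)$ and $\O(1)$ in $L^2(\R^2)$. Thus $\|g\|_{q'}\lesssim t^{1/2-1/q}\,t^{-1/(2q)}$, and H\"older's inequality gives the claim.
\end{proof}

\subsection{Solutions with a source}\label{sec:3.2}
We fix $a=\min(1/200,c_*/80)$ and $\sigma=a/100$. Regularity will be measured by
\[
 m(K)=\sup_{N\in\mathbb N_0}K^Ne^{-N^5},\qquad K\ge1 .
\]
We have $m\ge1$, $m(2K)\lesssim Km(K)$ and $\log m(K)\sim(\log K)^{5/4}$ for large $K$. For each $j$ the function $K^j/m(K)$ is comparable to a decreasing one. \emph{In expressions $K^C/m(K)$ the exponent $C$ is always an absolute constant.}

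The weight for the Fourier transforms is
\begin{equation}\label{eq:Phi}
 \Phi(\xi)=\frac{\Phi_0(\jb\xi,r(\xi))}{\min(1,|\xi|)^{1/4}},\qquad\Phi_0(K,\rho)=\min\Big(\frac{\rho^{-2\sigma}}{m(K)},\ \rho^{-\sigma}e^{-|\log\rho|^{9/10}}\Big).
\end{equation}
Its precise form matters only in the last step of the proof of Proposition~\ref{prop:quad}. Elsewhere we use just $1/m(K)\lesssim\Phi_0(K,\rho)\le\rho^{-2\sigma}/m(K)$.

Let $I_1=[0,2]$ and $I_T=[T,2T]$ for $T=2,4,8,\dots$. We write $L^q_T$ for $L^q(I_T\times\R^3)$.

\begin{df}
Let $\hat f(t,\xi)\in E_\eta^2$. The norm $\|f\|_*$ is the least number $\N$ such that
\begin{subequations}
\begin{align}
 \|P_Kf\|_{L^2_T}&\le\N\,T^{-2/3}/m(K),\label{eq:N1}\\
 |\widetilde{\chi f}(\zeta)|&\le\N\,T^{1/32}\,\Phi(\xi),\label{eq:N2}\\
 |\jb{\widetilde{\chi f}(\zeta),X}|&\le\N\,L^{-3}\,\Phi(\xi)\qquad\text{if }|X|=1,\ |(\tau-\B^*)X|\le T^{-1/16}.\label{eq:N3}
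\end{align}
\end{subequations}
These bounds are required for all dyadic $T,K\ge1$, all $\zeta$, and all functions $\chi(t)$ supported in $I_T$ whose total variation on $\R$ is at most one.
\end{df}

Let $T_0$ be a large constant. In particular, $T_0\ge8$ and $2T_0^{-1/8}\le\nu_0$.

\begin{prop}\label{prop:dec}
Let $Y$ solve the differential equation in \eqref{eq:Y} with any source such that $\|f\|_*\le\M$, and let $|\hat Y(0,\xi)|\le\M/m(\jb\xi)$. Then $Y=e^{t/T}Y'+Y''$ on each $I_T$. Here $Y'$ is defined on $\R^4$ and vanishes if $T\le T_0$, its transform $\tilde Y'$ is supported in $\{\dd\le T^{-1/8}\}$, and
\begin{gather}
 |\tilde Y'|\lesssim\M\Phi w\,(w/T+L^{-3}),\qquad|(\tau-\B)\tilde Y'|\lesssim\M\Phi w\,T^{-3/32},\label{eq:Y1}\\
 T^{-1/4}\|P_KY'\|_{L^2_T}+T^{13/24}\|P_KY''\|_{L^2_T}\lesssim\M K^C/m(K).\label{eq:Y2}
\end{gather}
If moreover $Y=(V,SV)$ on $[0,t]$, then
\begin{equation}\label{eq:Y3}
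 \|P_KV(t,\cdot)\|_q\lesssim\M\,(1+t)^{-1+\frac3{2q}}K^C/m(K),\qquad2\le q\le\infty .
\end{equation}
\end{prop}
\begin{proof}
For bounded times everything follows from $\|e^{\i t\B}\|\le1$, \eqref{eq:N1} and Bernstein's inequality.

\medskip\noindent{\it Step 1. The resolvent applied to the source.}
Let $\chi$ be supported in $I_{T'}$, $T/4\le T'\le T$, with variation $\O(1)$. We claim that
\begin{equation}\label{eq:Rf}
 |R_T\widetilde{\chi f}|\lesssim\M\Phi\,(wL^{-3}+T^{3/32}).
\end{equation}
We pair with a unit vector $X'$. If $|R_T^*X'|\le2T^{1/16}$, we use \eqref{eq:N2}. Otherwise $X=R_T^*X'/|R_T^*X'|$ satisfies $|(\tau-\B^*)X|\le2/|R_T^*X'|\le T^{-1/16}$, and we use \eqref{eq:N3}.

\medskip\noindent{\it Step 2. Earlier times.}
We take $\varphi=1$ on $[2,4]$ and $j=3$ in \eqref{eq:H}. By \eqref{eq:Rf}, for every dyadic $T$,
\[
 \Big|\int_{I_T}e^{\i(4T-s)\B}\hat f(s,\xi)\,\d s\Big|\lesssim\int T^{-2}w^2\,|R_T\widetilde{1_{I_T}f}|\,\d\tau\lesssim\M\Phi L^{-3}.
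\]
The right side is summable over $T$. Hence, for $T>T_0$, the function
\[
 Z=e^{\i T\B/2}\hat Y(0,\xi)+\int_0^{T/4}e^{\i(T/2-s)\B}\hat f(s,\xi)\,\d s
\]
satisfies $|Z|\lesssim\M\Phi$.

\medskip\noindent{\it Step 3. The decomposition.}
Now let $\varphi(s)=e^{-s-1/2}$ on $[1/2,3/2]$ and $\chi=e^{-t/T}1_{[T/4,2T]}$. By Duhamel's formula $e^{-t/T}Y$ agrees on $I_T$ with the inverse transform of
\[
 e^{-\i\tau T/2}H_TZ-\i R_T\widetilde{\chi f}.
\]
Let $\tilde Y'$ be the restriction of this function to $\{\dd\le T^{-1/8}\}$. There $w\gtrsim T^{1/8}$, and \eqref{eq:Y1} follows from \eqref{eq:H}, \eqref{eq:Rf} and \eqref{eq:N2}. Proposition~\ref{prop:sec} then gives
\begin{equation}\label{eq:Y4}
 \|\tilde Y'\|_{L^2(\jb\xi\sim K,\ w\sim1/\nu)}\lesssim\M\,\nu^{-1/4}K^C/m(K).
\end{equation}
Summing over dyadic $\nu\gtrsim1/T$ we obtain the bound for $Y'$ in \eqref{eq:Y2}.

On $\{\dd>T^{-1/8}\}$ we have $\|R_T\|\lesssim T^{1/8}$. There the norm of $H_T$ in $L^2(\d\tau)$ is $\lesssim T^{-1+3/16}$, by \eqref{eq:H} with $j=2$. The bound for $Y''$ follows from \eqref{eq:N1}, the estimate for $Z$ and Plancherel's theorem.

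\medskip\noindent{\it Step 4. Decay.}
We apply \eqref{eq:ray} to $P_KV$. The commutator $[S,P_K]$ is a multiplier of the same type as $P_K$, and $[t/2,t]$ is covered by two intervals $I_T$. For $q=2$ the claim follows from \eqref{eq:Y2} and the Cauchy--Schwarz inequality in $\lambda$.

For $q=\infty$ the same argument with Bernstein's inequality bounds the contribution of $Y''$ by $\M T^{-25/24}K^C/m(K)$. By \eqref{eq:ray2}, \eqref{eq:Y1} and \eqref{eq:sec}, the contribution of $Y'$ is
\[
 \lesssim\frac{\M K^C}{t\,m(K)}\sum_{k\lesssim K,\ \rho\le1}k^{3/4}\rho^{1/8-2\sigma}\sum_{1/T\le\nu\le1}\log(2+T\nu)\Big(\frac1{T\nu}+L^{-3}\Big).
\]
All sums are dyadic, and the last one is bounded. Interpolation gives the remaining values of $q$.
\end{proof}

\section{Global existence of solutions}\label{sec:4}

We assume (A1) to (A4) and \eqref{eq:data}. We fix $\beta>0$ which is small compared with $a\sigma$. Frequencies above $t^\beta$ will be controlled by energy estimates. Below this threshold the loss of a fixed number of derivatives is harmless.

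\subsection{Large frequencies}
In terms of $U$, system \eqref{eq:sys} reads
\begin{equation}\label{eq:U}
 U_t=\sum_{j=1}^3\mathcal A_j(U)\partial_jU+\big(0,\,0,\,\dv(\mathcal K_1(U)\nabla\theta)+\mathcal K_2(U)(\nabla U,\nabla\theta)\big)
\end{equation}
with $\mathcal K_1(0)=\kappa I$. The matrix $\mathcal A_0=\diag(\psi_{FF},I,-\psi_{\theta\theta})$ is positive for small $U$, and the products $\mathcal A_0\mathcal A_j$ are symmetric. For such hyperbolic--parabolic systems, data in $H^s$, $s\ge4$, with values in a small ball have a unique local solution in $C([0,t_0],H^s)$, where $t_0$ depends only on a bound for their norm \cite{VH}, \cite{Ka}. By the energy inequality \eqref{eq:EN} below, a solution with data in $H^\infty$ continues in $H^\infty$ as long as it is small in $W^{2,\infty}$.

\begin{prop}\label{prop:high}
There is $\varepsilon_1>0$ with the following property. Let $\varepsilon\le\varepsilon_1$, and let $U$ be a solution with
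\begin{equation}\label{eq:boot}
 \Lambda(t):=\|U(t,\cdot)\|_{W^{2,\infty}}\le\varepsilon_1(1+t)^{-1},\qquad0\le t<t_* .
\end{equation}
Then $\hat f$ is locally bounded on $[0,t_*)\times\R^3$, and
\begin{equation}\label{eq:high}
 |\hat f(t,\xi)|\lesssim\varepsilon^2\exp\big(-c(\log\jb\xi)^{4/3}\big)\qquad\text{for }\jb\xi\gtrsim(1+t)^\beta .
\end{equation}
\end{prop}
\begin{proof}
{\it Step 1. Spatial decay.}
The function $\mathcal H=\frac12|v|^2+\psi-\theta\psi_\theta$ is comparable to $|U|^2$ and satisfies
\[
 \partial_t\mathcal H=\dv\Big(\psi_F^Tv+\frac{\theta\,\mathcal K\nabla\theta}{1+\theta}\Big)-\frac{\nabla\theta\cdot\mathcal K\nabla\theta}{(1+\theta)^2}.
\]
Hence $\|U\|_2\lesssim\varepsilon$. We multiply the identity by $(1+t+\min(|x|,R))^4$, whose logarithmic derivatives are $\O(1/(1+t))$. The term containing $\theta\nabla\theta$ is handled by Young's inequality and the dissipation. Gronwall's lemma and $R\to\infty$ give
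\begin{equation}\label{eq:wt}
 \|\jb x^2U(t,\cdot)\|_2\lesssim\varepsilon(1+t)^C .
\end{equation}
By interpolation $SV(t,\cdot)\in H^\infty$, which justifies \eqref{eq:Y}.

\medskip\noindent{\it Step 2. Derivatives.}
We have to follow the dependence of the constants on $N\ge1$. Let $E_N=\int\mathcal A_0\nabla^NU\cdot\nabla^NU\,\d x$, and let $\mathcal R$ be the sum of the $L^2$ norms of
\[
 [\nabla^N,\mathcal A_j]\partial_jU,\qquad[\nabla^N,\mathcal K_1]\nabla\theta,\qquad\nabla^{N-1}\big(\mathcal K_2(\nabla U,\nabla\theta)\big).
\]
We differentiate \eqref{eq:U}, integrate by parts and absorb $\nabla^{N+1}\theta$ in the dissipation. Since $|U_t|\lesssim\Lambda$, this gives $E_N'\le C(\Lambda E_N+\mathcal RE_N^{1/2}+\mathcal R^2)$ with $C$ independent of $N$.

The three expressions are sums of products $c(U)\prod_i\nabla^{n_i}U$ with at least two factors, $n_i\ge1$ and $\sum n_i=N+1$. At most $CN$ of them contain $\nabla^NU$, and each of these has norm $\le C\Lambda E_N^{1/2}$.

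For the others we use the Gagliardo--Nirenberg inequality
\[
 \|\nabla^jg\|_{2n/j}\le(Cn)^{jn}\|g\|_\infty^{1-j/n}\|\nabla^ng\|_2^{j/n}.
\]
The constant results from iterating $\|\nabla^jg\|_{2n/j}^2\le Cn\|\nabla^{j-1}g\|_{2n/(j-1)}\|\nabla^{j+1}g\|_{2n/(j+1)}$, see \cite[Section 12]{Ha}. If there are two factors, we take $g=\nabla^2U$ and $n=N-3$. If there are $i\ge3$ factors, we take $g=\nabla U$ and $n=N+1-i$. With (A4) we obtain
\[
 \mathcal R\le CN\Lambda E_N^{1/2}+e^{CN^3}\Lambda\|U\|_{H^{N-1}},
\]
and therefore
\begin{equation}\label{eq:EN}
 E_N'\le C(N\Lambda+N^2\Lambda^2)E_N+e^{CN^3}\Lambda\|U\|_{H^{N-1}}^2 .
\end{equation}
We have $\int\Lambda^2\d t\le1$ and $\int\Lambda(1+t)^{-C\varepsilon_1}\d t\le1$ for $C\ge1$. Gronwall's lemma and induction on $N$ thus yield
\begin{equation}\label{eq:HN}
 \|U(t,\cdot)\|_{H^N}\le\varepsilon\,e^{C(N+1)^4}(1+t)^{C\varepsilon_1(N+1)},
\end{equation}
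with $C$ independent of $N$ and $\varepsilon_1$.

\medskip\noindent{\it Step 3. The source.}
Each term in a derivative of $G$ contains at least two factors $\nabla^nU$, $n\ge0$. We estimate two of them in $L^2$ and the others in $L^\infty$. By \eqref{eq:U}, \eqref{eq:HN} and Sobolev's embedding
\[
 |\xi|^N(|\hat G|+|\partial_t\hat G|)\le\varepsilon^2e^{C(N+1)^4}(1+t)^{C\varepsilon_1(N+1)}.
\]
Let $C\varepsilon_1\le\beta/4$. Choosing for $N$ a small multiple of $(\log\jb\xi)^{1/3}$, we see that $\hat G$ and $\partial_t\hat G$ satisfy \eqref{eq:high}.

By \eqref{eq:wt} and \eqref{eq:HN} we have $\|\hat G\|_{C^2}\lesssim\varepsilon^2(1+t)^C$. Interpolation between $C^0$ and $C^2$ on unit balls gives \eqref{eq:high} for $\nabla_\xi\hat G$, with a smaller $c$. Here and in $\widehat{SG}=(t\partial_t-\xi\cdot\nabla_\xi-3)\hat G$, powers of $\jb\xi$ and of $1+t\lesssim\jb\xi^{1/\beta}$ are absorbed by decreasing $c$.
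\end{proof}

\subsection{Quadratic interactions}

\begin{prop}\label{prop:quad}
In the situation of Proposition~\ref{prop:high} let $t_1<t_*$ and $\N(t_1)=\|1_{[0,t_1]}f\|_*$. If $\M=\varepsilon+\N(t_1)\le1$, then $\N(t_1)\lesssim\M^2$, uniformly in $t_1$.
\end{prop}
\begin{proof}
By \eqref{eq:data} we have $\|\jb x\nabla^NV(0,\cdot)\|_1\le\varepsilon e^{C(N+1)^3}$, and so $|\hat Y(0,\xi)|\lesssim\varepsilon/m(\jb\xi)$. Thus Proposition~\ref{prop:dec} applies to the solution with source $1_{[0,t_1]}f$, which equals $Y$ up to time $t_1$. We fix $T$ and replace $I_T$ by $I_T\cap[0,t_1]$.

For $K\ge T^\beta$ and for $\jb\xi\ge T^\beta$, the bounds \eqref{eq:N1}--\eqref{eq:N3} with constant $C\varepsilon^2$ follow from \eqref{eq:high}, because $4/3>5/4$. It remains to prove them, with constant $C\M^2$, for $K\le T^\beta$ and $\jb\xi\le T^\beta$.

\medskip\noindent{\it Step 1. Removal of the lower order contributions.}
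In any $L^q_T$, a bound $\|P_Kg\|\lesssim K^C/m(K)$ for all $K$ implies $\|\nabla^Ng\|\lesssim e^{(N+j)^5}$ for all $N$, with an absolute $j$. The converse holds as well. Both follow from Bernstein's inequalities and the definition of $m$.

Now $\nabla^Nf$ is a sum of products whose coefficients add up to at most $e^{C(N+1)^3}$. Each product has between $2$ and $N+C$ factors $\nabla^{n_i}Y$ with $\sum n_i\le N+2$, and at most one factor involves $SV$. By convexity
\[
 e^{C(N+1)^3}\prod_iCe^{(n_i+j)^5}\le e^{C'(N+1)^3}e^{(N+2+j)^5}\lesssim e^{(N+3+j)^5}.
\]
We estimate one factor in $L^2_T$ by \eqref{eq:Y2} and the others, which involve only $V$, in $L^\infty_T$ by \eqref{eq:Y3}. This gives
\[
 \|P_Kf\|_{L^2_T}\lesssim\M^2T^{-3/4}K^C/m(K),
\]
which proves \eqref{eq:N1}.

Let $Q(Y,Y)$ be the quadratic part of $f$. It is a bilinear differential operator in $x$, and its symbol is bounded by $C|\xi_1+\xi_2|\jb{\xi_1}\jb{\xi_2}$. We write $f=e^{2t/T}Q(Y',Y')+f''$. Each term of $f''$ contains $Y''$ or has at least three factors. Estimating two factors in $L^2_T$ we find in the same way
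\begin{equation}\label{eq:rem}
 \|P_Kf''\|_{L^1_T}\lesssim\M^2(T^{1/4-13/24}+T^{1/2-1})K^C/m(K).
\end{equation}
For $T\le T_0$ we have $Y'=0$, and the proof is complete. Let $T>T_0$.

\medskip\noindent{\it Step 2. Removal of the cut-off in time.}
Let $\mathcal Q$ be the space-time transform of $Q(Y',Y')$. By \eqref{eq:Y4}, Proposition~\ref{prop:pol}(1) and the Cauchy--Schwarz inequality, the norm of $\int|\tilde Y'|\d\tau$ in $L^2(\jb\xi\sim K)$ is $\lesssim\M T^{-1/32}K^C/m(K)$ for every $K$. Hence
\[
 \int|\mathcal Q(\tau',\xi)|\,\d\tau'\lesssim\M^2T^{-1/16+C\beta}/m(\jb\xi).
\]
The transform of $e^{2t/T}\chi$ is $\O(\min(T,1/|\tau|))$. Together with \eqref{eq:rem} this gives, for every unit vector $X$,
\begin{equation}\label{eq:red}
 |\jb{\widetilde{\chi f}(\zeta),X}|\lesssim L\sup_{|\tau'-\tau|\le T^{-2a}}|\jb{\mathcal Q(\tau',\xi),X}|+\M^2T^{-a}/m(\jb\xi).
\end{equation}

\medskip\noindent{\it Step 3. Dyadic decomposition.}
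The function $\mathcal Q(\tau',\xi)$ is an integral over $\zeta_1+\zeta_2=(\tau',\xi)$. We split it into pieces on which $\zeta_j\in\Sigma(k_j,\rho_j,\nu_j)$ and $w(\zeta_j)\sim1/\nu_j$. All parameters are dyadic, $T^{-1}\le\nu_j\le2T^{-1/8}$ and $\max k_j\ge|\xi|/4$. By \eqref{eq:Y1} and Proposition~\ref{prop:int}, the integral of the modulus over one piece is
\begin{equation}\label{eq:piece}
 \lesssim\M^2L^4\prod_{j=1,2}k_j^{1/4}\jb{k_j}^4\,\Phi_0(\jb{k_j},\rho_j)\,\Gamma_j .
\end{equation}
There are $\O(L^2)$ pairs $\nu_1,\nu_2$. Since $h_j\ge T^{-1/2}$,
\[
 \sum_{\rho_j}\rho_j^{-2\sigma}\min(1,\rho_j/h_j)^{1/2}\lesssim T^\sigma .
\]
The sum over $k_1,k_2$ contributes $\jb\xi^C/m(\jb\xi)$. With choice (a) we therefore get, for all $\tau'$,
\begin{equation}\label{eq:crude}
 |\mathcal Q(\tau',\xi)|\lesssim\M^2T^{3\sigma}/m(\jb\xi).
\end{equation}
By \eqref{eq:red} this proves \eqref{eq:N2}. It also proves \eqref{eq:N3} for $|\xi|\le T^{-a}$, because there $\Phi\gtrsim T^{a/4}/m(\jb\xi)$.

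We call a piece \emph{negligible} if $\min k_j\le T^{-a}$, or if Proposition~\ref{prop:int} allows $\Gamma_j\lesssim T^{-a/4}$ for one $j$. In the latter case we use the geometric mean of this value and of (a). The same summation shows that all negligible pieces together contribute $\lesssim\M^2T^{3\sigma-a/8}/m(\jb\xi)$. This is sufficient for \eqref{eq:N3}.

From now on $|\xi|\ge T^{-a}$ and $X$ is as in \eqref{eq:N3}. Then $\dd(\zeta)\le T^{-1/16}$. For large $T_0$, Proposition~\ref{prop:pol} gives $|\tau'|\sim|\xi|$ for all $\tau'$ in \eqref{eq:red}. So the choices (b) and (c) are available.

\medskip\noindent{\it Step 4. Directions with $r(\xi)\ge T^{-a}$.}
We may assume $k_j\ge T^{-a}$, so that $h_j\lesssim T^{a-1/16}$. Pieces with $\rho_j\le T^{-a}$ are negligible by (b). Let $\delta=T^{-1/40}$ and $\eta^j=\xi_j/|\xi_j|$. In the other pieces, the part where $|\eta^j\times\eta|\ge\delta$ for some $j$ is negligible by (c), because $2a-1/16+1/40\le-a$.

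On the remaining part $\eta^j=\pm\eta+\O(\delta)$. By \eqref{eq:Y1}, Proposition~\ref{prop:pol}(2) with $\nu=T^{-1/16}$ applies to the vectors $X_j=(C\M\Phi w)^{-1}\tilde Y'(\zeta_j)$, as it does to $X$. In each case the corresponding $h$ is $\O(T^{a-1/32})=\O(\delta)$.

We evaluate the symbol of $Q$ on $X_1,X_2$ and pair with $X$. The terms coming from $G''$ meet a $\vartheta$-component of $X$, which is $\O(\delta)$. By \eqref{eq:G}, the quadratic part of $G'$ consists of three kinds of terms, and the same is true for $SG'$:
\begin{itemize}
\item terms containing a $\vartheta$-component of some $X_j$, which is $\O(\delta)$;
\item multiples of $I$, which meet $\eta\cdot\bar v=\O(\delta)$, where $v$ is a velocity component of $X$;
\item terms from $\psi_{FFF}(0)$, which give $\psi_{FFF}(0)(p^1\otimes\eta^1,p^2\otimes\eta^2,\bar v\otimes\eta)$.
\end{itemize}
By Proposition~\ref{prop:null} the last expression is $\O(\delta+\delta^{c_*}T^a)=\O(T^{-a})$. Thus the bound for the symbol improves by the factor $T^{-a}$, and so does \eqref{eq:crude}. This proves \eqref{eq:N3} for these directions.

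\medskip\noindent{\it Step 5. Directions with $r=r(\xi)\le T^{-a}$.}
Here we use the weight instead of a cancellation. Let $\ell=|\log r|\ge a\log T$. By (a) and (b) we can take $\Gamma_j=\min(1,\rho_j/\sqrt r)^{1/2}$ in all pieces. For $\rho'\le\rho$ we have
\[
 (\rho/\rho')^{\sigma/2}\lesssim\Phi_0(K,\rho')/\Phi_0(K,\rho)\lesssim(\rho/\rho')^{2\sigma},
\]
and therefore $\sum_{\rho_j}\Phi_0(K,\rho_j)\Gamma_j\lesssim\Phi_0(K,\sqrt r)$. For the factor with the smaller frequency we use the second entry of the minimum in \eqref{eq:Phi}. Summation of \eqref{eq:piece} then gives
\[
 |\mathcal Q(\tau',\xi)|\lesssim\M^2L^6\sup_{K\gtrsim\jb\xi}J(K),\qquad J(K)=K^{10}\,r^{-\sigma/2}e^{-(\ell/2)^{9/10}}\,\Phi_0(K,\sqrt r).
\]

We compare $J(K)$ with both entries of $\Phi_0(\jb\xi,r)$. First, since $\beta$ is small,
\[
 J(K)\le r^{-3\sigma/2}\frac{K^{10}}{m(K)}\lesssim T^{C\beta}r^{\sigma/2}\,\frac{r^{-2\sigma}}{m(\jb\xi)}\lesssim L^{-10}\,\frac{r^{-2\sigma}}{m(\jb\xi)} .
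\]
Secondly,
\[
 J(K)\lesssim\begin{cases}r^{-\sigma}\exp(10\,\ell^{5/6}-2^{1/10}\ell^{9/10}),&\log K\le\ell^{5/6},\\ r^{-3\sigma/2}\exp(-c\,\ell^{25/24}),&\log K\ge\ell^{5/6}.\end{cases}
\]
Both expressions are $\lesssim\ell^{-10}r^{-\sigma}e^{-\ell^{9/10}}$, and $\ell\gtrsim L$. Hence $|\mathcal Q(\tau',\xi)|\lesssim\M^2L^{-4}\Phi(\xi)$, and \eqref{eq:red} gives \eqref{eq:N3}.
\end{proof}

\subsection{Collecting the estimates}

\begin{thm}\label{thm:main}
Assume (A1) to (A4). There is $\varepsilon_0>0$, depending only on the medium and on $M$, such that for all data satisfying \eqref{eq:data} with $\varepsilon\le\varepsilon_0$ the system \eqref{eq:sys} has a unique solution $U\in C([0,\infty),H^\infty)$. For $2\le q\le\infty$ and all $N$
\begin{subequations}
\begin{align}
 \|\nabla^NU(t,\cdot)\|_q&\le C_N\,\varepsilon\,(1+t)^{-1+\frac3{2q}},\label{eq:m1}\\
 \|U(t,\cdot)-U_{\rm lin}(t,\cdot)\|_q&\le C\,\varepsilon^2(1+t)^{-1+\frac3{2q}},\label{eq:m2}
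\end{align}
\end{subequations}
where $U_{\rm lin}$ solves \eqref{eq:lin} with the same data.
\end{thm}
\begin{proof}
Let $t_*>0$ be maximal such that the solution exists and satisfies \eqref{eq:boot} on $[0,t_*)$. By Proposition~\ref{prop:high} we have $\|1_{[t_1,t_2]}f\|_*\le C|t_2-t_1|^{1/2}$, locally uniformly in $[0,t_*)$. Thus $\N(t)$ is continuous and $\N(0)=0$.

By Proposition~\ref{prop:quad} we have $\N\le C(\varepsilon+\N)^2$ as long as $\varepsilon+\N\le1$. For small $\varepsilon$ it follows that $\N(t)\lesssim\varepsilon^2$ on $[0,t_*)$. Summing \eqref{eq:Y3} over $K$ we obtain \eqref{eq:m1} for $V$, and hence for $U$. In particular $\Lambda(t)\le\frac12\varepsilon_1(1+t)^{-1}$ if $\varepsilon_0$ is small. If $t_*$ were finite, \eqref{eq:HN} and the local theory would extend both the solution and \eqref{eq:boot} beyond $t_*$. So $t_*=\infty$.

The pair formed by $V-U_{\rm lin}$ and $S(V-U_{\rm lin})$ solves \eqref{eq:Y} with the same source $f$, and $\|f\|_*\lesssim\varepsilon^2$. Its data are quadratic in $U_0$, so their transform is $\O(\varepsilon^2/m(\jb\xi))$. Now \eqref{eq:Y3} and $|U-V|\lesssim|U|^2$ give \eqref{eq:m2}.
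\end{proof}

\noindent{\bf Remark.} Take data $\varepsilon U_*$, where $U_*$ satisfies \eqref{eq:data} with constant one and the hypothesis of Proposition~\ref{prop:sharp}. For small $\varepsilon$ and large $t$, \eqref{eq:m2} gives $\|U(t,\cdot)\|_q\sim\varepsilon\,t^{-1+3/(2q)}$. Thus the rate is attained for every medium under consideration and every $q\in[2,\infty]$.

\section{Concluding remarks}

\noindent{\bf 1.}
The proof works with singular values of the symbol and requires no separation of its eigenvalues. For this reason we need not exclude the degenerate and $\gamma$-degenerate directions of \cite{RW}, \cite{W3}, or the weakly coupled media with $b=0$.

\medskip\noindent{\bf 2.}
Anisotropy is used in an essential way. It confines the undamped waves to nine planes, and this is why the energy decays like $t^{-1/2}$. For $d=0$ all shear waves are undamped, and Theorem~\ref{thm:main} makes no statement about that case.

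\medskip\noindent{\bf 3.}
The bounds on derivatives of all orders in (A4) and \eqref{eq:data} are needed because of Step 5 in the proof of Proposition~\ref{prop:quad}. Shear waves do interact along a three-fold axis \cite{DN}. In our estimates, waves at distance $\rho$ from a diagonal feed waves at distance $\rho^2$. This repeats on infinitely many scales, and each repetition costs derivatives. We do not know whether finitely many derivatives suffice.

\medskip\noindent{\bf 4.}
For the crystal classes $23$ and $m\bar3$ the linear system is still \eqref{eq:lin}, so Section~\ref{sec:3} applies to them. However, the planes $\xi_j=\pm\xi_l$ are then not planes of symmetry for the nonlinear terms, and the proof of Proposition~\ref{prop:null} breaks down. We expect that small solutions can form singularities in such media, and more generally when undamped waves occur outside planes of symmetry. This remains open.

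\end{document}
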